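\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}_h}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Density of periodic orbits over arbitrary flows]{Density of periodic orbits for impulsive semiflows over arbitrary flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Impulsive semiflows; Closing lemma; Non-wandering set}

\begin{abstract}
Fix any $C^1$-flow and a compact cross-section $D$. We prove that, for a dense set of impulses on $D$, the hyperbolic periodic points are dense in the non-wandering set of the Poincar\'e map. For a Baire generic impulse they accumulate on every point that is non-wandering at a prescribed, arbitrarily slow, rate. Nothing is assumed about the hitting time, and the impulses need not be invertible. The results hold in the $C^1$-topology and in a finer Dini topology, where they also apply to diffeomorphisms. An example with fixed landing region shows that the equality with the whole non-wandering set need not be generic.
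\end{abstract}

\maketitle

\section{Introduction}

In an impulsive dynamical system, trajectories follow a flow $\varphi$ until they reach a region $D$, where an impulse $I$ makes them jump. The resulting semiflow is discontinuous, and it may have neither periodic orbits nor invariant probabilities \cite{AC}. It is natural to ask whether Pugh's general density theorem \cite{Pu} survives when the flow is fixed and only the impulse may be perturbed.

Siqueira, Torres and Varandas \cite{STV} state such a theorem for $C^1$-generic impulses. Their impulses are embeddings transversal to the flow, and the hitting time $\tau_1$ of $D$ must satisfy
\begin{equation}\tag{T}\label{T}
\sup_{x\in I(D)}\Big|\frac{d\tau_1}{dx}(x)\Big|<\infty .
\end{equation}
This condition serves to adapt the perturbation boxes of Arnaud and Bonatti--Crovisier \cite{Arn,BC}. It fails in natural examples, as when $I(D)$ crosses the stable manifold of a Lorenz singularity. The case of non-invertible impulses is left as a question in \cite{STV}, and a $C^0$ counterpart is given in \cite{BSTV}. For smooth maps of closed manifolds, Pugh's theorem was extended to the non-invertible case in \cite{Wen,RS}. Beyond the $C^1$-topology there are closing lemmas for special classes \cite{AI,GS} and obstructions to local arguments \cite{Gu}.

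Here we treat all flows and all $C^1$ impulses. Periodic points are dense in the non-wandering set for a dense set of impulses, and generically they are dense in the part of it where returns occur at any rate fixed in advance (Theorem~\ref{A}). For impulses with a fixed landing region, the generic statement becomes false without the rate (Theorem~\ref{C}).

The proof does not use Pugh's perturbation lemma or any regularity of the return map. We show that if no small perturbation closes an orbit, then a random small perturbation destroys recurrence. The estimates leave enough room to control a Dini modulus of continuity of the derivative of the perturbation. To our knowledge, no density theorem for general diffeomorphisms was available in a topology finer than $C^1$ in dimension at least two.

Some ingredients have well-known ancestors. That intermediate returns are the obstacle to closing is Pugh's observation, and counting them across scales recalls Ma\~n\'e's ergodic closing lemma \cite{Ma}. The probability estimate is in the spirit of the Margulis--Russo formula \cite{Ru} and of Talagrand's induction on coordinates \cite{Ta}.

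Section~\ref{s2} contains the statements and Section~\ref{s3} some elementary perturbations. The main technical result is proved in Section~\ref{s4}, and Theorem~\ref{A} and Corollary~\ref{B} are deduced in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} contains the examples and Section~\ref{s8} says what remains open.

\section{Setting and statements}\label{s2}

\subsection{Impulsive semiflows}
Let $\varphi$ be the flow of a $C^1$ vector field on a closed manifold $M$. Let $D\subset M$ be a compact smooth submanifold of codimension one, possibly with boundary, transversal to the flow. We embed $M$ in some $\R^d$, use the supremum norm $|\cdot|$, and write $B(x,r)$ for open balls, which are cubes.

An \emph{impulse} is a $C^1$ map $I:D\to M$ with $I(D)\cap D=\emptyset$. Put $\tau_1(x)=\inf\{t>0:\varphi_t(x)\in D\}$. A trajectory of the impulsive semiflow $\psi_I$ follows $\varphi$ until it hits $D$, at a point $x$ say, and then restarts from $I(x)$. Successive hits are given by the \emph{Poincar\'e map}
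\[
f_I(x)=\varphi_{\tau_1(I(x))}(I(x)),\qquad\text{defined when }\tau_1(I(x))<\infty .
\]
An orbit segment of $f_I$ is \emph{regular} if it avoids $\partial D$. A periodic orbit is \emph{hyperbolic} if it is regular and the derivative of $f_I$ over one period has no eigenvalue of modulus one. We write $\Per(I)\subset D$ for the set of hyperbolic periodic points. These are the points at which hyperbolic periodic orbits of $\psi_I$ hit $D$.

Let $\Omega(I)$ be the set of $p\in D$ such that every neighborhood $U$ of $p$ in $D$ contains points $x$ and $f_I^n(x)$ with $n\ge1$. A \emph{rate} is any function $G:\mathbb N\to\mathbb N$ tending to infinity. We say that $p\in\Omega_G(I)$ if, for every such $U$ and all large $k$, there are $x\in U$ and $1\le n\le G(k)$ with $|f_I^n(x)-x|<1/k$. Clearly
\[
\overline{\Per(I)}\subset\Omega_G(I)\subset\Omega(I).
\]
A diagonal argument over a countable base shows that each $I$ has $\Omega(I)=\Omega_G(I)$ for some $G$.

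\subsection{Space of impulses}
Fix an increasing concave function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$ and
\[
\varpi(t)=\exp\big(-(\log (1/t))^{1/5}\big)\quad\text{for small }t>0 .
\]
It decays faster than every power of $1/\log(1/t)$, so it is a Dini modulus. A \emph{field} is a compactly supported $C^1$ map $v:\R^d\to\R^d$ for which
\[
\|v\|=\sup|v|+\sup|\nabla v|+\sup_{x\ne y}\frac{|\nabla v(x)-\nabla v(y)|}{\varpi(|x-y|)}
\]
is finite. The same expression, in charts, defines the class $C^{1,\varpi}$ and its topology.

Throughout, $\mathscr I$ denotes either the space of all impulses with the $C^1$-topology, or the space of $C^{1,\varpi}$ impulses with the $C^{1,\varpi}$-topology. Both are Baire spaces. The space $\mathscr I_D$ of transversal embeddings considered in \cite{STV} is open in the first one.

\subsection{Statements}

\begin{maintheorem}\label{A}
For every $\varphi$ and $D$ as above, the following hold.
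\begin{enumerate}
\item The impulses with $\overline{\Per(I)}=\Omega(I)$ are dense in $\mathscr I$.
\item For every rate $G$, the impulses with $\overline{\Per(I)}=\Omega_G(I)$ form a residual subset of $\mathscr I$.
\end{enumerate}
\end{maintheorem}

The statement in \cite{STV} is written with $\Omega(\psi_I)\cap D$, where $\Omega(\psi_I)$ is the non-wandering set of the semiflow in $M$. That set can contain points whose returns involve no impulse at all, and the equality can then fail on an open set of impulses satisfying \eqref{T} (Example~\ref{loop}). So one has to work with $\Omega(I)$, which is also the set used in the closing argument of \cite{STV}.

\begin{maincorollary}\label{B}
\begin{enumerate}
\item For a residual set of $I\in\mathscr I$, the support of every $f_I$-invariant probability lies in $\overline{\Per(I)}$, and $\Per(I)\neq\emptyset$ as soon as $\Omega(I)\ne\emptyset$.
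\item Theorem~\ref{A} and item (1) also hold for the $C^{1,\varpi}$ self-maps, and for the $C^{1,\varpi}$ diffeomorphisms, of any closed manifold.
\end{enumerate}
\end{maincorollary}

Following \cite{STV}, let $\mathscr I_{D,\hat D}$ be the space of $C^1$-diffeomorphisms from $D$ onto a fixed cross-section $\hat D$ disjoint from $D$. Theorem~\ref{A} holds in this space for the dynamics in the interior of $D$ (Remark~\ref{fixed}). There it is sharp: item (1) cannot be made residual, and the residual set in item (2) must depend on $G$.

\begin{maintheorem}\label{C}
There are a $C^\infty$ flow on a closed $3$-manifold, disjoint compact cross-sections $D,\hat D$, and a non-empty open set $\mathcal U\subset\mathscr I_{D,\hat D}$ such that no $f_I$ with $I\in\mathcal U$ has a periodic point, while $\Omega(I)$ meets the interior of $D$ for a residual set of $I\in\mathcal U$.
\end{maintheorem}

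Theorem~\ref{A} rests on the next result, in which the map $h$ is completely arbitrary.

\begin{maintheorem}\label{D}
Let $R,L\ge1$ and let $j$ be large in terms of $d,R,L$. Let $A\subset[-R,R]^d$ and let $A'$ be its open $j^{-2}$-neighborhood. There is a random field $V$, with finitely many values, all smooth, supported in $A'$ and of norm at most $j^{-2}$, with the following property.

Let $E\subset[-R,R]^d$, let $g:E\to\R^d$ be $L$-Lipschitz, let $h$ be any map from a subset of $\R^d$ to $E$, and put $f_v=h\circ(g+v)$. Assume that
\begin{equation}\tag{N}\label{N}
\text{no $f_v$ with $\operatorname{supp}v\subset A'$ and $\|v\|\le j^{-2}$ has a periodic point in $A'$.}
\end{equation}
Then, with probability at least $1-2^{-j}$, the map $f_V$ has no orbit segment with at least $2^j$ points in $A$ and at most $2^{j+1}$ points in $A'$.
\end{maintheorem}

\section{Preliminaries}\label{s3}

\subsection{Poincar\'e maps}
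Let $\pi$ be a smooth retraction of a neighborhood of $M$ onto $M$. For a small field $v$ put $I^v=\pi\circ(I+v)\in\mathscr I$. This depends continuously on $(I,v)$. If $v$ is small and smooth, the maps $y\mapsto\pi(y+v(x))$ are diffeomorphisms of $M$ depending smoothly on $x$. Hence $I\mapsto I^v$ is a local homeomorphism of $\mathscr I$.

When $\pi(a)\notin D$, let $h(a)$ be the first point at which the forward $\varphi$-orbit of $\pi(a)$ meets $D$, if there is one. Then $h$ is a Borel map and
\[
f_{I^v}=h\circ(I+v).
\]
By transversality and compactness of $D$, the map $h$ is a $C^1$ submersion near each $a$ with $h(a)\notin\partial D$. So regular orbit segments and hyperbolic periodic orbits persist under $C^1$-small perturbations of $I$.

\subsection{Hyperbolicity and permanence of periodic orbits}

\begin{lemma}\label{reg}
Let $x_0,\dots,x_n$ be an orbit segment of $f_I$ with $x_0,\dots,x_{n-1}$ distinct. There are arbitrarily small fields $v$ such that $f_{I^v}$ has a regular segment arbitrarily close to it. If $x_n=x_0$, the new segment can be taken to be a hyperbolic periodic orbit.
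\end{lemma}

\begin{proof}
Choose $x_i'\in D\setminus\partial D$ near $x_i$, with $x_n'=x_0'$ if $x_n=x_0$. Put $t_i=\tau_1(I(x_i))$ and $a_i=\varphi_{-t_i}(x'_{i+1})$. The arc $\varphi_{[0,t_i)}(I(x_i))$ misses the compact set $D$, and short flow arcs meet $D$ at most once. Hence $h(a_i)=x'_{i+1}$ if $x_{i+1}'$ is close enough to $x_{i+1}$. Take for $v$ a sum of bump functions of fixed small radius with $v(x_i')=a_i-I(x_i')$. These values tend to zero as the $x_i'$ tend to the $x_i$.

In the periodic case, add a small field vanishing at the points $x_i'$. Since $h$ is a submersion, the derivatives of the Poincar\'e map at these points can be varied independently in open sets. Make them invertible, and then multiply one of them by a suitable constant close to $1$.
\end{proof}

From now on $Q$ ranges over the open cubes with rational center and rational radius at most $1$ that meet $D$. We write $tQ$ for the concentric cube scaled by $t$. The set $\mathcal H_Q=\{I:\Per(I)\cap Q\ne\emptyset\}$ is open, so $\mathscr R_0=\mathscr I\setminus\bigcup_Q\partial\mathcal H_Q$ is residual. Lemma~\ref{reg} gives at once:

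\begin{lemma}\label{noper}
If $I\in\mathscr R_0$ and $Q\cap\Per(I)=\emptyset$, then for all $J$ near $I$ the map $f_J$ has no periodic point in $Q$.
\end{lemma}

\subsection{Sums of bumps}
Fix a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. A \emph{bump} of center $o$, radius $\rho$ and height $e\in\R^d$ is the field $e\,\chi((x-o)/\rho)$. Let $v$ be a finite sum of bumps, with bounded radii $\rho\ge\delta$ and heights $|e|\le t\rho$, and suppose that each point lies in at most $N$ supports. Then $|\nabla v|\le CNt$ and $|\nabla^2v|\le CNt/\delta$. Concavity gives $\min(1,r/\delta)\le\varpi(r)/\varpi(\delta)$, so
\begin{equation}\label{bump}
\|v\|\le CNt/\varpi(\delta).
\end{equation}

\section{Closing or breaking recurrence}\label{s4}

This section proves Theorem~\ref{D}. We assume \eqref{N}, and $C$ denotes constants depending only on $d,R,L$.

The idea is as follows. We sort orbit segments into few classes and show that each class is very unlikely. A long segment has many close returns. At each of them, one coefficient of the random field could be moved to a value that closes the return. If the new field still had a segment in the same class, we could splice the two segments into a periodic orbit. So each close return produces a boundary, in its own coordinate direction, of the set of fields that admit the class. A set with so many boundaries has small measure.

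\subsection{Intermediate returns}
Put
\begin{gather*}
q=2^j,\quad \lambda=\lceil j^{3/10}\rceil,\quad \Lambda=2^\lambda,\quad \delta=\delta_j=\Lambda^{-2j},\quad r_0=q^{-1/(2d)},\\
m=2^{\lfloor j/(3d\lambda)\rfloor},\quad K=\Lambda^{2d+2},\quad \kappa=\Lambda^{-\log_2(8K)},\quad \sigma=\kappa^2\Lambda^{-2},\quad T=(\sigma\Lambda)^{-1}.
\end{gather*}
As $j\to\infty$, the powers of $j$ and $1/\varpi(\delta)$ are $\Lambda^{o(1)}$, and
\begin{equation}\label{sizes}
K,\ T\le 2^{Cj^{3/5}},\qquad m\ge 2^{j^{7/10}/(4d)}.
\end{equation}
By \eqref{bump}, a sum of bumps with radii $\rho\ge\delta$, heights at most $j^4\rho/\Lambda$ and overlap at most $j^3$ has norm at most $\Lambda^{-1/2}$. We call it \emph{small} if it is also supported in $A'$. Note that $\Lambda^{-1/2}\le j^{-2}/4$.

\begin{lemma}\label{fence}
Let $w$ be supported in $A'$ with $\|w\|\le j^{-2}/2$. Let $x_0,\dots,x_n$, with $n\ge1$, be an orbit segment of $f_w$ with both ends in $B(y,r)$. If $r\ge\delta$, $k\ge1$ and $B(y,\Lambda^kr)\subset A'$, then at least $2^k-1$ of the points $x_1,\dots,x_{n-1}$ lie in $B(y,\Lambda^kr)$.
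\end{lemma}

\begin{proof}
Suppose that no intermediate point lies in $B(y,\Lambda r)$. Add to $w$ the bump of center $x_n$, radius $\Lambda r/4$ and height $(g+w)(x_0)-(g+w)(x_n)$. The height is at most $2(L+1)r$, so the bump is small. It makes $x_1,\dots,x_n$ a periodic orbit, contrary to \eqref{N}. Hence some intermediate $x_i$ lies in $B(y,\Lambda r)$. Now apply induction to $x_0,\dots,x_i$ and to $x_i,\dots,x_n$, with $\Lambda r$ in place of $r$.
\end{proof}

All our perturbations are supported in $A'$. So we may replace $E$ by $E\cap A'$, and $h(a)$ by the first point of the $f_0$-orbit of $h(a)$ that lies in $A'$. This deletes from orbit segments their points outside $A'$. After this reduction $f_v$ has no periodic point at all for $v$ as in \eqref{N}.

A \emph{path} is an orbit segment $\omega=(x_i)$ of $f_w$, for some small $w$, with at most $2q$ points. The \emph{landing} of $x_i$ is $(g+w)(x_i)$. We must bound the probability that $f_V$ has a path with at least $q$ points in $A$.

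\subsection{Windows and labels}
Let $A_1$ be the open $\frac12j^{-2}$-neighborhood of $A$. We cut a path into consecutive \emph{windows} by scanning its points in $A_1$ in order. When the next such point is at distance less than $2r_0$ from a point of $A_1$ in the current window, we end the window at the last point scanned before it. That last point is called a \emph{junction}. Thus junctions lie in $A_1$, and
\begin{equation}\label{once}
\text{a window has at most one point in any ball $B(y,r)\subset A_1$ with $r\le r_0$.}
\end{equation}
Two consecutive windows contain two points of $A_1$ at distance less than $2r_0$. By Lemma~\ref{fence} with $k=\log_2m$, they contain at least $m$ points. Hence there are at most $5q/m$ windows.

The \emph{label} of a path is the list of the cubes of the grid $\delta\Z^d$ that contain its successive junctions. There are at most $2^{6j^2q/m}$ labels. Two paths with the same label have the same number of windows, and their corresponding junctions are $\delta$-close.

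\subsection{The random field}
A \emph{cell} $c$ is a ball $B(o_c,\rho_c)$, where $\rho_c\in[\delta,r_0/10]$ is a power of $2$, $o_c\in\rho_c\Z^d$ and $\dist(o_c,A)\le\rho_c$. Write $tc=B(o_c,t\rho_c)$. There are at most $j^2$ radii and at most $2^{j^2}$ cells. Each point lies in at most $5^d$ of the sets $2c$ of a given radius. We number the cells $1,\dots,n_*$ and identify each cell with its number.

Let $H=j^3T$ and $Z=\{\zeta\in\Z^d:|\zeta|\le H\}$. Let $p$ be the probability on $Z$ proportional to $e^{-|\zeta|/T}$, and let $z=(z_c)$ be independent with law $p$. Define
\[
V=V_z=\sum_c\sigma\rho_c\,z_c\,\chi\Big(\frac{x-o_c}{\rho_c}\Big).
\]
The field $V_z$ is small whenever all $|z_c|\le H+1$. Moreover,
\begin{equation}\label{tail}
\mathbb P\big(\max_c|z_c|>H-T\big)\le 2^{j^2}(2H+1)^de^{1-j^3}\le2^{-j-1}.
\end{equation}

A cell $c$ is a \emph{site} of a path $\omega$ if
\begin{itemize}
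\item[(i)] $4c$ contains at most $K$ points of $\omega$, and no junction;
\item[(ii)] $c$ contains two points of $\omega$ at distance at most $\rho_c/\Lambda^2$.
\end{itemize}

\begin{lemma}\label{sites}
A path with at least $q$ points in $A$ has at least $q/K$ sites.
\end{lemma}

\begin{proof}
For $x_i\in A$ let $r_i$ be the distance from $x_i$ to the nearest other point of the path. Lemma~\ref{fence} with $k=j+2$ gives $r_i\ge\delta$. By volume, at most $q/2$ of the $r_i$ exceed $Cq^{-1/d}$. So there is a cell radius $\rho$ such that $\rho/2<\Lambda^2r_i\le\rho$ for at least $q/(2j^2)$ points.

Each of these points lies, together with its nearest neighbor, in a cell of radius $\rho$. A cell contains at most $C\Lambda^{2d}$ of them, since they are $\rho/(2\Lambda^2)$-separated. Hence at least $q/(Cj^2\Lambda^{2d})$ cells of radius $\rho$ satisfy (ii). At most $C(q/K+q/m)$ cells of this radius violate (i). The lemma follows since $K=\Lambda^{2d+2}\le m$.
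\end{proof}

Let $s_\omega(x)$ be the largest $r\le\min\{r_0,\dist(x,\R^d\setminus A_1)\}$ such that $B(x,r)$ contains at most $K$ points of $\omega$. The function $s_\omega$ is $1$-Lipschitz and vanishes outside $A_1$. If $c$ is a site of $\omega$, then $s_\omega\ge\rho_c$ on $3c$. We call a cell $c$ \emph{light} for $\omega$ if $s_\omega\ge\kappa\rho_c$ on $2c$.

Fix a label $F$. For $0\le c\le n_*$, a \emph{$c$-witness} for $z$ is a path $\omega$ of $f_{V_{z+e}}$ with label $F$, where each $e_{c'}\in\{-1,0,1\}^d$ and
\[
e_{c'}=0\quad\text{unless $c'\le c$ and $c'$ is light for $\omega$.}
\]
A \emph{witness} is a $c$-witness for some $c$. The cells that contribute to $V_{z+e}(x)-V_z(x)$ have radius at most $s_\omega(x)/\kappa$. Summing a geometric series gives
\begin{equation}\label{err}
|V_{z+e}(x)-V_z(x)|\le C\sigma s_\omega(x)/\kappa=C\kappa\Lambda^{-2}s_\omega(x)\qquad\text{for all }x.
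\end{equation}

\subsection{A splicing lemma}

\begin{lemma}\label{splice}
Let $\omega$ be a witness for $z$ and let $c$ be a site of $\omega$. Let $z'\in Z^{n_*}$ differ from $z$ at most in the coordinate $c$.
\begin{enumerate}
\item[(a)] The cell $c$ is light for every witness for $z'$.
\item[(b)] There is $\zeta^*\in\Z^d$, independent of $z'$, with $|\zeta^*-z_c|\le T$, such that $z'$ has no witness if $z'_c=\zeta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega'$ be a witness for $z'$. Put $v'=V_{z'}$ and $s=\max(s_\omega,s_{\omega'})$. Define
\[
\ell=\max(2\kappa s,\Lambda^2\delta)\ \text{ on }A_1,\qquad \ell=0\ \text{ elsewhere.}
\]
A \emph{chain} is a sequence $y_0,\dots,y_t$ of points of $\omega$ and $\omega'$ subject to two rules.
\begin{itemize}
\item The point $y_{i+1}$ is the successor of $y_i$ in its path. If $y_i$ is a junction, it may instead be the successor of the corresponding junction of the other path.
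\item No $y_i$ with $i<t$ is a point of $\omega$ lying in $2c$.
\end{itemize}
A chain has at most $4q$ points. Let $a_i$ be the landing of the predecessor of $y_{i+1}$ in its own path, so that $h(a_i)=y_{i+1}$. We have $V_z=v'$ outside $2c$, and no junction of $\omega$ lies in $2c$. A switch of path adds an error of at most $C\delta$. So \eqref{err} gives
\begin{equation}\label{jump}
|a_i-(g+v')(y_i)|\le\ell(y_i)/\Lambda .
\end{equation}

Call a sequence of points \emph{separated} if $|y_i-y_{i'}|\ge\max(\ell(y_i),\ell(y_{i'}))$ for all $i\ne i'$. On a separated sequence, any errors satisfying \eqref{jump} are the values of a small field. Indeed, the bumps of centers $y_i\in A_1$ and radii $\ell(y_i)/4$ have disjoint supports, each missing the other points.

\smallskip\noindent\emph{Claim: every chain is separated.}
Otherwise there is a \emph{bad} chain, meaning that $t\ge1$ and $|y_0-y_t|<\ell(y)$, where $y$ is the end with the larger value of $\ell$. Choose a bad chain that meets the fewest windows. Among these, choose one with the fewest points in its first and last windows together.

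We may take each of its interior windows from either path, as long as the second rule is respected. The result is a bad chain with the same minimality properties, so none of its proper subchains is bad. Thus $y_0,\dots,y_{t-1}$ is separated, and $y_0,\dots,y_t$ is an orbit segment of $f_{v'+u}$ for a small field $u$. Lemma~\ref{fence} applies to it with $r=\ell(y)$.

If $\ell(y)=\Lambda^2\delta$, take $k=j+3$. The chain then has more than $4q$ points, which is impossible.

So $\ell(y)=2\kappa s(y)$. Take $k=\log_2(4K)$, for which $\Lambda^k\ell(y)\le s(y)$. For every allowed choice of interior windows, the chain has at least $4K-1$ points in $B(y,s(y))$. We now choose these windows.
\begin{itemize}
\item If $s(y)=s_{\omega'}(y)$, take them all from $\omega'$.
\item Otherwise take them from $\omega$, except for the windows in which $\omega$ meets $2c$. There are at most $K$ of these, and we take them from $\omega'$.
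\end{itemize}
The path that realizes $s(y)$ has at most $K$ points in $B(y,s(y))$. By \eqref{once}, each exceptional window and each of the two end windows adds at most one point. The total is at most $2K+2<4K-1$. This proves the claim.

\smallskip
(a) The path $\omega'$ is itself a chain, and $\ell\ge2\kappa\rho_c$ on $3c$. By the claim, for $x\in2c$ the ball $B(x,\kappa\rho_c)$ contains at most one point of $\omega'$. Hence $s_{\omega'}(x)\ge\kappa\rho_c$.

(b) Let $x_\alpha,x_\beta$, with $\alpha<\beta$, be the points of $\omega$ given by (ii). Let $w=V_{z+e}$ be the field of $\omega$, and put
\[
a=(g+w)(x_\alpha),\qquad b=a-(g+w)(x_\beta).
\]
Then $|b|\le(L+1)\rho_c/\Lambda^2$. Choose $\zeta^*$ with $|\sigma\rho_c(\zeta^*-z_c)-b|\le\sigma\rho_c$. It satisfies $|\zeta^*-z_c|\le T$.

Suppose that $z'_c=\zeta^*$ and that $z'$ has a witness $\omega'$. The bump function of $c$ equals $1$ at $x_\beta$, and $s(x_\beta)\ge\rho_c$. So \eqref{err} gives
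\[
|a-(g+v')(x_\beta)|\le\sigma\rho_c+C\kappa\Lambda^{-2}s(x_\beta)\le\ell(x_\beta)/\Lambda .
\]
By \eqref{once}, the points $x_\alpha$ and $x_\beta$ lie in different windows, and these windows have no other point in $2c$. Also $x_\alpha$ is not a junction. Start at $x_{\alpha+1}$, follow $\omega$ to the end of that window, take the intermediate windows from $\omega'$, and follow $\omega$ again in the window of $x_\beta$ as far as $x_\beta$.

This is a chain, so it is separated. Assign the landing $a$ to its last point $x_\beta$. All the errors satisfy \eqref{jump}, and $h(a)=x_{\alpha+1}$. Hence the chain is a periodic orbit of $f_{v'+u}$ for a small field $u$, contrary to \eqref{N}.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Let $N_c(\omega,z)$ be the number of sites $c'>c$ of $\omega$ with $|z_{c'}|\le H-T$. Put $\theta=\frac13(2T+1)^{-d}$ and
\[
\Phi_c(z)=\max\big\{(1+\theta)^{N_c(\omega,z)}:\ \omega\text{ is a $c$-witness for }z\big\},
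\]
where the maximum of the empty set is $0$. We claim that $\mathbb E\,\Phi_{c-1}\le\mathbb E\,\Phi_c$ for $1\le c\le n_*$.

Fix all coordinates except $z_c=\zeta$. Let $\Psi(\zeta)$ be the maximum of $(1+\theta)^{N_c}$ over the $(c-1)$-witnesses. Let $S$ be the set of $\zeta$ with $|\zeta|\le H-T$ for which some $(c-1)$-witness has $c$ as a site. Then
\[
\Phi_{c-1}\le(1+\theta\mathbf 1_S)\Psi,\qquad \Psi\le\Phi_c .
\]
If $S$ is empty there is nothing more to prove. Otherwise, by Lemma~\ref{splice}(a), the cell $c$ is light for every witness, whatever the value of $\zeta$. So a $(c-1)$-witness for $\zeta'$ is a $c$-witness for each $\zeta$ with $|\zeta-\zeta'|\le1$. This gives $\Phi_c(\zeta)\ge\Psi(\zeta')$.

Let $\zeta\in S$. By Lemma~\ref{splice}(b), the function $\Psi$ vanishes at some $\zeta^*\in Z$ with $|\zeta^*-\zeta|\le T$. Join $\zeta$ to $\zeta^*$ by a shortest sequence of lattice steps of norm one. At a step from $\zeta'$ to $\zeta''$ we have $\Psi(\zeta')-\Psi(\zeta'')\le(\Phi_c-\Psi)(\zeta'')$. Adding these inequalities,
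\[
\Psi(\zeta)\le\sum_{|\zeta''-\zeta|\le T}(\Phi_c-\Psi)(\zeta'').
\]
In this sum $p(\zeta)\le3p(\zeta'')$. Therefore $\theta\sum_Sp\,\Psi\le\sum_Zp\,(\Phi_c-\Psi)$, which proves the claim.

It follows that $\mathbb E\,\Phi_0\le\mathbb E\,\Phi_{n_*}\le1$. Suppose that all $|z_c|\le H-T$, and that $f_{V_z}$ has a path with label $F$ and at least $q$ points in $A$. Then $\Phi_0(z)\ge(1+\theta)^{q/K}$ by Lemma~\ref{sites}. We apply Markov's inequality, sum over the labels, and add \eqref{tail}. The probability to be estimated is at most
\[
2^{-j-1}+2^{6j^2q/m}(1+\theta)^{-q/K}.
\]
By \eqref{sizes}, $K/\theta\le2^{Cj^{3/5}}$ is negligible compared with $m/j^2$. So the second term is at most $\exp(-q\theta/(4K))\le2^{-j-1}$. \qed

\section{Proof of Theorem~\ref{A}}\label{s5}

We take $E=D$ and the map $h$ of Section~\ref{s3}, and we fix $R$ so that $[-R,R]^d$ contains all the cubes $Q$. Put $\vep(j_0)=\sum_{j\ge j_0}j^{-2}$.

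Given $Q$ and $L$, let $j_0$ be so large that Theorem~\ref{D} applies and $\vep(j_0)$ is less than a third of the radius of $Q$. Set $A_{j_0}=\frac23Q$, and let $A_{j+1}\subset Q$ be the open $j^{-2}$-neighborhood of $A_j$. Let $V_j$, for $j\ge j_0$, be independent random fields given by Theorem~\ref{D} for the sets $A_j$.

\begin{lemma}\label{break}
Let $g$ be $(L-1)$-Lipschitz. Assume that $h\circ(g+v)$ has no periodic point in $Q$ whenever $\operatorname{supp}v\subset Q$ and $\|v\|\le2\vep(j_0)$. Let $j_0\le j_1\le\infty$ and $W=\sum_{j=j_0}^{j_1}V_j$. With probability at least $1-2^{1-j_0}$, the map $h\circ(g+W)$ has no orbit segment $x_0,\dots,x_n$ with
\[
1\le n<2^{j_1},\qquad x_0\in\tfrac13Q,\qquad |x_n-x_0|<\delta_{j_0}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fence} to $g+W$, with $A=\{x_0\}$ and $k=j=j_0$. It shows that such a segment has at least $2^{j_0}$ points in $A_{j_0}$. Choose a shortest subsegment which, for some $j\ge j_0$, has at least $2^j$ points in $A_j$. Then $j\le j_1$, and by minimality the subsegment has at most $2^{j+1}$ points in $A_{j+1}$.

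For each $j$, condition on the other fields and apply Theorem~\ref{D} to $g+W-V_j$. The event just described has probability at most $2^{-j}$, and we sum over $j$. The events are measurable, being projections of Borel sets.
\end{proof}

\begin{proof}[Proof of item (1)]
Let $I\in\mathscr R_0$ and $P=\overline{\Per(I)}$. Choose cubes $Q_1,Q_2,\dots$ disjoint from $P$ such that the $\frac13Q_i$ cover $D\setminus P$. By Lemma~\ref{noper} there is a decreasing sequence $\vep_i>0$ such that $f_{I^v}$ has no periodic point in $Q_i$ if $\|v\|\le2\vep_i$. We may take $\vep_1<1$ as small as we wish.

Let $L=\operatorname{Lip}(I)+2$. Take independent fields $W_i$ as in Lemma~\ref{break} for the cubes $Q_i$, with $j_1=\infty$ and with $j_0=j_0(i)\ge i+2$ so large that $\vep(j_0)\le2^{-i}\vep_i$. Put $W=\sum_iW_i$. Then $\|W\|\le\vep_1$.

We check the hypothesis of Lemma~\ref{break} for $Q_i$ and $g=I+W-W_i$. Suppose that a periodic orbit of $h\circ(g+v)$ meets $Q_i$, where $\operatorname{supp}v\subset Q_i$ and $\|v\|\le2^{1-i}\vep_i$. Let $l\le i$ be the least index such that the orbit meets $Q_l$. The fields $W_1,\dots,W_{l-1}$ vanish on the orbit. So it is also periodic for the perturbation of $I$ by $v+\sum_{i'\ge l,\,i'\ne i}W_{i'}$. This field has norm at most $2\vep_l$, a contradiction.

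Hence, with probability at least $1-\sum_i2^{-1-i}\ge\frac12$, no $\frac13Q_i$ contains a point of $\Omega(I^W)$. For such a $W$ we have $\Omega(I^W)\subset P$. Both $W$ and $\nabla W$ vanish on $P$, so $\Per(I)\subset\Per(I^W)$. Thus
\[
\Omega(I^W)\subset P\subset\overline{\Per(I^W)}\subset\Omega(I^W).
\]
Since $\mathscr R_0$ is dense, item (1) follows.
\end{proof}

\begin{proof}[Proof of item (2)]
Let $\mathcal O_{Q,k}$ be the open set of impulses that have a regular segment $x_0,\dots,x_n$ with $1\le n\le G(k)$, $x_0\in\frac13Q$ and $|x_n-x_0|<1/k$. The sets $\mathcal F_{Q,k_0}=\bigcap_{k\ge k_0}\overline{\mathcal O_{Q,k}}$ are closed, so
\[
\mathscr R=\mathscr R_0\setminus\bigcup_{Q,k_0}\partial\mathcal F_{Q,k_0}
\]
is residual. Suppose that $I\in\mathscr R$ and that $\Omega_G(I)$ contains a point $x\notin\overline{\Per(I)}$. Choose $Q$ disjoint from $\Per(I)$ with $x\in\frac13Q$.

For large $k$, the segments given by the definition of $\Omega_G(I)$ end in $Q$. There is no periodic point in $Q$, so their points are distinct. By Lemma~\ref{reg}, $I\in\mathcal F_{Q,k_0}$ for some $k_0$, and hence $I$ is interior to this set. So $I$ has a neighborhood $\mathcal U$ in which every $\mathcal O_{Q,k}$ with $k\ge k_0$ is dense. By Lemma~\ref{noper} we may assume that no impulse in $\mathcal U$ has a periodic point in $Q$.

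Choose a neighborhood $\mathcal U'$ of $I$, consisting of $(L-1)$-Lipschitz impulses for some $L$, and a large $j_0$, so that $J^v\in\mathcal U$ for $J\in\mathcal U'$ and $\|v\|\le2\vep(j_0)$. Take $k\ge k_0$ with $1/k<\delta_{j_0}$, and a finite $j_1\ge j_0$ with $2^{j_1}>G(k)$.

The field $W$ of Lemma~\ref{break} now has finitely many values $w$, all smooth, and they do not depend on $g$. Each map $J\mapsto J^w$ is a local homeomorphism, so $\{J\in\mathcal U':J^w\in\mathcal O_{Q,k}\}$ is open and dense in $\mathcal U'$. Choose $J$ in all these sets. Then the segment excluded by Lemma~\ref{break}, for $g=J$, exists with probability one. This is a contradiction.
\end{proof}

\begin{remark}\label{fixed}
The proof also applies to $\mathscr I_{D,\hat D}$, with $\hat D$ smooth and compact, if $\Omega$ and $\Omega_G$ are defined by regular segments and the equalities are restricted to $D\setminus\partial D$. Use only cubes whose closures miss $\partial D$, let $\pi$ be a retraction onto a slight extension of $\hat D$, and leave $h$ undefined where the first hit lies in $\partial D$. The perturbed impulses are then again diffeomorphisms onto $\hat D$.
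\end{remark}

\section{Proof of Corollary~\ref{B}}\label{s6}

Take $G(k)=2^k$. Call $x\in D$ \emph{frequent} if for each neighborhood $U$ of $x$ there are $\gamma>0$ and arbitrarily long orbit segments with a proportion at least $\gamma$ of their points in $U$. Cut $U$ into at most $Ck^d$ sets of diameter less than $1/k$. A long enough segment of this kind visits one of them twice within time $2Ck^d/\gamma$, which is at most $2^k$ for large $k$. So frequent points belong to $\Omega_G(I)$.

If $\mu$ is an invariant probability, the $\mu$-average of the proportion of time spent in $U$ is $\mu(U)$. Hence the points of $\operatorname{supp}\mu$ are frequent.

Now let $x\in\Omega(I)$. If the returns near $x$ can be taken with bounded times, then $x\in\Omega_G(I)$. Otherwise there are arbitrarily long orbit segments, and every point in the support of a limit of their empirical measures is frequent. In both cases $\Omega_G(I)\neq\emptyset$. Item (1) now follows from Theorem~\ref{A}(2).

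For item (2), take both $D$ and $M$ to be the given manifold and take $h=\pi$, so that $f_I=I$. All segments are regular and Lemma~\ref{reg} still holds. The remaining arguments used nothing else about $h$. Finally, the diffeomorphisms form an open set of maps. \qed

\section{Examples}\label{s7}

\begin{example}[Returns without impulses]\label{loop}
Let $\varphi$ have a hyperbolic singularity with a homoclinic loop. Let $D_1$ be a small transversal disc that meets the loop only at its center $x$. In a flow box far from the loop and from $D_1$, take a transversal disc $D_2$, and put $D=D_1\cup D_2$. Let $I$ embed $D$ transversally in the box, so that $I(D)$ flows inside the box to the interior of $D_2$.

Every $J$ near $I$ satisfies \eqref{T}. After its first impulse, a trajectory of $\psi_J$ stays in the box forever. So no periodic orbit passes near $x$. However, by the inclination lemma, there are points just past $D_1$, arbitrarily near $x$, that follow the loop and come back arbitrarily near $x$ after an arbitrarily long time, before hitting $D$. Thus $x\in\Omega(\psi_J)\cap D$ for all $J$ near $I$, although $x\notin\Omega(J)$.
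\end{example}

The rest of this section proves Theorem~\ref{C}. We realize a binary counter whose carries descend from $\partial D$ to the interior through a fine ladder of levels. Each level prevents the impulse from tampering with the next one.

\subsection{The construction}
Both $D$ and $\hat D$ are copies of $\mathbb A=(\R/4\Z)\times[0,1]$, with the Euclidean norm. We call the second coordinate the \emph{height}. Let $\theta=1/100$. Let $\mathcal U$ be a small $C^1$-neighborhood of the identity in $\mathrm{Diff}^1(\mathbb A)$, such that for all $J,J'\in\mathcal U$ the maps $J^{\pm1}$ are $2$-Lipschitz and $J'^{-1}\circ J-\mathrm{id}$ is small and $\theta^2$-Lipschitz. Let $(J_k)$ be a dense sequence in $\mathcal U$.

We construct, in stages, pairs of closed discs of equal radius in the interior of $\mathbb A$. Each pair has a \emph{source} in $\hat D$ and a \emph{target} in $D$. The sources are pairwise disjoint, and so are the targets. The sum of the radii over all pairs is less than $1/100$.

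At stage $k$, let $O$ be the union of the old targets and the $J_k^{-1}$-images of the old sources. Its projection to the first coordinate has length less than $1$. So there is $\xi\in[0,1]$ such that the segment $\{\xi\}\times[0,1]$ is at distance greater than some $\Delta>0$ from $O$. Choose an integer $\Gamma>k$ with $\eta=1/(2\Gamma)<\Delta/10$.

For $n_0=2^{\Gamma-1}\le n\le n_1=3\cdot2^{\Gamma-1}$, write $n=\sum_in[i]2^i$ in binary, and let $\nu(n)$ be the $2$-adic valuation of $n$. Put
\[
b_n=\Big(\xi+\eta\sum_{i>\nu(n)}\theta^{\,i-\nu(n)}\,n[i]\,(1+n[i-1]),\ \ \eta(\nu(n)+1)\Big),\qquad c_n=(\xi,4^{-n}y_*).
\]
Here $0<y_*\le\theta\eta$ is less than the height of every point of $O$. These points are distinct and lie within $3\theta\eta$ of $\{\xi\}\times[0,1]$. For $n_0\le n<n_1$ we add two pairs:
\begin{itemize}
\item $(A_n,C_n)$, centered at $(J_k(b_n),c_n)$;
\item $(A_n',B_{n+1})$, centered at $(J_k(c_n),b_{n+1})$.
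\end{itemize}
Their common radius $r_k$ is taken as small as needed, and at most $\theta^{\Gamma+4}4^{-n_1}y_*$.

Let $h$ send the interior of each source onto that of its target by translation, and leave it undefined elsewhere. This map is the first hit map of a smooth flow, as follows. Embed a neighborhood of $\mathbb A\times[0,1]$ in $M$, with $\hat D=\mathbb A\times\{0\}$ and $D=\mathbb A\times\{1\}$. Start from a field equal to $\beta(t)\partial_t$ on $\mathbb A\times[0,1]$, where $\beta\ge0$ vanishes exactly on $[\frac13,\frac23]$.

Join the centers of each pair $\alpha$ by the graph of a smooth curve $\gamma_\alpha(t)$ in the interior of $\mathbb A$, constant for $t\le0.4$ and for $t\ge0.6$. Choose it to avoid the earlier graphs and tubes. This is possible because they cut each level in finitely many disjoint discs and points, which move by an isotopy and have connected complement. Then choose $r_k$ so small that all the tubes $\{(\gamma_\alpha(t)+u,t):|u|\le r_k\}$ are disjoint from each other and from the earlier ones.

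In the tube $\alpha$ add the field $\beta_\alpha(u,t)(\partial_t+\gamma_\alpha'(t))$, where the smooth function $\beta_\alpha\ge0$ is positive exactly for $|u|<r_k$ and $\frac14<t<\frac34$. If the $\beta_\alpha$ are small enough, the sum is $C^\infty$. Orbits that start in an open source cross its tube with $u$ constant. All other orbits from $\hat D$ stall as $t\to\frac13$. Thus $f_J=h\circ J$.

\subsection{Generic recurrence}
The map $f_{J_k}$ has the regular segment $b_{n_0},c_{n_0},b_{n_0+1},\dots,b_{n_1}$. Both ends are within $1/k$ of $(\xi,\frac12)$. So, for each $l$, an open and dense set of $J\in\mathcal U$ has a regular segment with both ends within $1/l$ of some one point of $[0,1]\times\{\frac12\}$. For $J$ in all these sets, compactness shows that $\Omega(J)$ meets $[0,1]\times\{\frac12\}$.

\subsection{Absence of periodic orbits}
Suppose that $f_J$ has a periodic orbit for some $J\in\mathcal U$, and let $k$ be the last stage whose discs it uses. Put $w=J_k^{-1}\circ J-\mathrm{id}$. If a point $x$ of the orbit \emph{lands} in $A_u$, meaning $J(x)\in A_u$, then $x+w(x)=b_u$ up to an error $2r_k$. Errors of order $r_k$ are negligible in all the estimates below, and we omit them.

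The second coordinate of $w$ vanishes at height zero. So $\mathrm{id}+w$ multiplies heights by a factor within $\theta^2$ of $1$. By the choice of the $c_n$, a point of the orbit lies in $C_n$ if and only if it lands in $A_n'$. Hence a landing in $A_n$ is always followed by visits to $C_n$ and $B_{n+1}$, and then $w(c_n)=0$.

Apart from a point of $B_s$ landing in $A_s$, three events can involve stage $k$. We give each an order.
\begin{itemize}
\item A \emph{slip}: a point of $B_s$ lands in $A_u$ with $u\ne s$. Its order is $\nu(u-s)$.
\item An \emph{exit}: a point of $B_s$ lands in an old source. Its order is $\nu(s)$.
\item An \emph{entry}: a point of an old target lands in $A_u$. Its order is $\nu(u)$.
\end{itemize}
If there is an entry, consider the stretch of the orbit from it to the next exit. Otherwise consider the whole orbit. It then contains a slip, because the index cannot increase forever. Let $i$ be the least order of an event in this stretch.

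Modulo $2^i$ the index increases by one at each visit to a disc $B_s$, and it vanishes at an entry or an exit. So the indices $s$ visited cover all residues modulo $2^i$. If $s$ is visited and $\nu=\nu(s)<i$, the landing is in some $A_u$ with $u\equiv s\pmod{2^i}$. Therefore
\begin{equation}\label{digit}
w(b_s)=\eta\,\theta^{\,i-\nu}\big((u[i]-s[i])(1+s[i-1])+e,\ 0\big),\qquad|e|\le3\theta .
\end{equation}
Let $p_l=(\xi,l\eta)$. For $1\le l\le i$ the point $p_l$ is within $3\theta\eta$ of a visited $b_s$ with $\nu(s)=l-1$. The point $p_0$ is within $\theta\eta$ of a visited $c_n$. Since $w$ is $\theta^2$-Lipschitz,
\begin{equation}\label{forced}
|w(p_i)|\le4\theta\eta,\qquad |w(p_{i-1})|\le4\theta^2\eta\quad\text{if }i\ge1 .
\end{equation}
We now rule out each kind of event of order $i$.

\emph{An exit from $B_s$.} Here $|b_s-p_i|\le2\eta$, so $|w(b_s)|<\eta$ by \eqref{forced}. Then $b_s+w(b_s)$ is too close to $\{\xi\}\times[0,1]$ to lie in $O$.

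\emph{An entry from $x\in O$ into $A_u$.} Here $|x-b_u|=|w(x)|\le4\theta\eta+\theta^2(2\eta+|x-b_u|)$. So $|x-b_u|<\eta$, which contradicts $x\in O$.

\emph{A slip with $\nu(s)\ge i$.} One of $\nu(s),\nu(u)$ equals $i$ and the other equals $i+t$ with $t\ge1$. So $|w(b_s)|\ge t\eta$. But \eqref{forced} gives $|w(b_s)|\le4\theta\eta+\theta^2(t+2)\eta<t\eta$.

\emph{A slip with $\nu(s)=i-1$.} Since $u[i]\ne s[i]$, \eqref{digit} gives $|w(b_s)|\ge\theta\eta$. But $|b_s-p_{i-1}|\le2\eta$, so \eqref{forced} gives $|w(b_s)|\le6\theta^2\eta$.

\emph{A slip with $\nu=\nu(s)<i-1$.} Take a visited $s'\equiv s+2^{i-1}\pmod{2^i}$. Then $\nu(s')=\nu$ and $|b_s-b_{s'}|\le3\eta\theta^{\,i-1-\nu}$. The leading coefficient in \eqref{digit} is $\pm(1+s[i-1])$ for $s$, and it is $0$ or $\pm(2-s[i-1])$ for $s'$. These differ by at least $1$, so
\[
|w(b_s)-w(b_{s'})|\ge(1-6\theta)\eta\theta^{\,i-\nu}>\theta^2|b_s-b_{s'}| .
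\]
This contradicts the Lipschitz bound on $w$, and Theorem~\ref{C} is proved. \qed

\section{Concluding remarks and future perspectives}\label{s8}

\subsubsection*{Residuality with a free landing region}
Theorem~\ref{C} shows that \eqref{T} cannot simply be deleted from the residual statement of \cite{STV} for $\mathscr I_{D,\hat D}$. Its proof uses that these impulses send $\partial D$ to $\partial\hat D$. In $\mathscr I$ the landing region is free to move, and Corollary~\ref{B} excludes any example without periodic orbits. We have not decided whether $\overline{\Per(I)}=\Omega(I)$ is residual in $\mathscr I$ for every flow. In particular, Theorem~\ref{A} does not reprove residuality for the whole of $\Omega(I)$ under \eqref{T}. It gives density for $\Omega(I)$ and residuality for each $\Omega_G(I)$, without \eqref{T}.

\subsubsection*{Higher regularity}
We have not optimized the exponent $1/5$ in $\varpi$. The method does not reach H\"older moduli. For those, the argument of Lemma~\ref{fence} only shows that a return at distance $r$ takes a time at least a power of $\log(1/r)$. This is too short for the count of labels.

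\end{document}
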